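# The event horizon of initial data for black hole collisions

Claude

*Autonomous unpublished manuscript*

> I prove that, for two widely separated black holes, the event horizon meets the initial slice in exactly two spheres, which converge to the Kerr horizons in the far limit. The masses, subextremal spins and velocities are arbitrary, and the Brill–Lindquist data are included. Cosmic censorship is not assumed.

Consider two black holes which are far apart and may later collide. In practice such a system is represented by initial data that resemble a slice of Kerr near each of two distant points. Whether these data really contain two black holes depends on their entire future. One event horizon could surround both objects from the start, or there could be further pieces of black hole region between them. Dain [1] takes it as a reasonable assumption that two well separated apparent horizons correspond to two components of the event horizon. I will prove this for data with a Kerr far limit, in the quantitative sense (2) below.

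By an initial data set I mean a Riemannian 3-manifold $(S,h)$ with a symmetric tensor $K$ such that

$$\nabla^bK_{ab}-\nabla_a\operatorname{tr}K=0,\qquad \operatorname{Scal}(h)+(\operatorname{tr}K)^2-|K|^2=0. \tag{1}$$

Its maximal globally hyperbolic development [2] is denoted by $(M,g)$.

The construction of such data is now well understood. Apparent horizons can be imposed as boundary conditions [3, 4], and bodies with prescribed momenta can be glued together [5, 6]. Much less is known about the event horizon. The closest result is that of Chruściel and Mazzeo [7]. They obtain *at least* as many components as holes for certain hyperboloidal data, and for certain data that are exactly Schwarzschild near each hole and near infinity. Their argument needs a sufficiently smooth null infinity and does not cover the Brill–Lindquist data [8]. They expect the number to be exact, but remark that a proof would require complete control of the space time. The later stability theorems for Kerr [9, 10] concern perturbations of a single hole, and the mergers of [11] have an extreme mass ratio. We will see that for two holes complete control is unnecessary.

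I do not want to assume that a conformal boundary exists, so I define the black hole inside $M$. Fix an asymptotically flat end of $S$. A future inextendible timelike curve $\gamma$ *escapes* if

- (E1) $I^-(\gamma)\cap S$ is unbounded in that end;
- (E2) every future inextendible null geodesic in the closure of $I^-(\gamma)$ is future complete.

Thus $\gamma$ sees arbitrarily distant parts of the data and sees no singularity. The *visible region* $V$ is the union of the pasts of the escaping curves, and the *event horizon* is $\partial V$. For Kerr this is the usual horizon.

The result does not depend on the details of this definition. I use only that $V$ is a union of pasts of inextendible timelike curves, that it satisfies Lemma 1, and that it contains the curves constructed below. These curves go to infinity with $t-r=O(\log t)$, in a chart in which $g$ tends to the Minkowski metric $\eta$.

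Next I make the far limit precise. For $i=1,2$ take a subextremal two-ended Kerr space time $g_i$ and a spacelike Cauchy surface $S_i$. Assume that one end has a chart in which $S_i$ is $t=0$ and

$$g_i=\eta+b_i(x-v_it)\quad\text{for }|x-v_it|\ge R_0,\qquad |v_i|<1,\qquad b_i=b_i^0+O(|x|^{-2}).$$

Here $b_i^0$ is homogeneous of degree $-1$ and positive semidefinite, and the expansion may be differentiated. Any Lorentz transform of the Cartesian Boyer–Lindquist, isotropic or Kerr–Schild chart has this property. In the rest frame $b_i^0$ is $2m_i/r$ times $dt^2+dr^2$, $dt^2+dx^2$ or $(dt+dr)^2$, respectively.

Let $\Sigma_i$ be the sphere in which $S_i$ cuts the event horizon of this end. Discard the part of $S_i$ beyond some sphere behind $\Sigma_i$, and identify the rest with $\mathbb R^3$ minus a ball by extending the chart. Translate the two resulting data $(h_i,K_i)$ to $x_1=0$ and $x_2=(0,0,d)$. Put $r_i=|x-x_i|$ and $r_*=1+\min r_i$, and let $e$ be the Euclidean metric. A family of vacuum data has a *far limit* to these holes if $S$ contains $\mathbb R^3$ minus the two balls, and there

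$$r_*^{\,j}|\partial^j(h-h_1-h_2+e)|+r_*^{\,j+1}|\partial^j(K-K_1-K_2)|\le C_*d^{-3/4}r_*^{-5/4},\qquad j\le16. \tag{2}$$

Nothing is assumed about the rest of $S$, which lies behind the two horizons.

Interaction terms of the natural size $1/(r_1r_2)$ satisfy (2). In particular so do the Brill–Lindquist data $h=(1+m_1/2r_1+m_2/2r_2)^4e$, $K=0$. At the end I show that there are such families for every pair of holes.

**Theorem.** *Let a family of vacuum data have a far limit to two subextremal Kerr black holes. For all large $d$, the event horizon meets $S$ in exactly two components. The $i$-th is the normal graph over $\Sigma_i$ of a Lipschitz function, which tends to zero together with its Lipschitz constant as $d\to\infty$. Every point of $S$ outside these two spheres is visible, and no point behind them is. In particular, their areas tend to those of the Kerr horizons.*

The physical idea is simple. A signal from between the holes leaves almost perpendicularly to the axis. Anything sent later from the strong field regions suffers at least a comparable Shapiro delay, and never catches up. Apart from a bounded time interval, the past of the signal is therefore a weak field region, whatever happens to the holes. The following statement expresses this.

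**Proposition.** *There is a distance $H$, depending only on the two holes and not on their orientation or on $C_*$, with the following property. Let vacuum data satisfy (2) for $j\le12$ on $r_1,r_2>R_0$. If $d$ is large, an escaping curve starts from every point at distance at least $H$ from the $x^3$-axis.*

I first deduce the theorem from it. Two standard arguments are needed.

**Lemma 1.** *Let $\mathcal T\subset S$ be closed and disjoint from the far part of the chosen end. If $\partial\mathcal T$ is a compact surface with negative outward null expansion, then $J^+(\mathcal T)\cap V=\emptyset$.*

*Proof.* Otherwise some escaping curve $\gamma$ enters $I^+(\mathcal T)$. By (E1) there are points $p_k\in I^-(\gamma)\cap S$ going to infinity. Timelike curves from them to late points of $\gamma$ cross $\partial J^+(\mathcal T)$ at points $p_k'$. These lie on outward normal null geodesics from $\partial\mathcal T$, at affine distances which are bounded by the focusing theorem [12].

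Pass to a limit of these segments. If the limit geodesic extends to the limit parameter, the $p_k'$ converge and the $p_k$ are bounded, which is false. If it does not, it is incomplete and lies in the closure of $I^-(\gamma)$, contradicting (E2). ∎

There are outer trapped spheres in $S_i$ just behind $\Sigma_i$ and arbitrarily close to it. To see this, take the Kerr sphere $r=r_+-\varepsilon$ at a fixed late advanced time. Its outward expansion is a positive multiple of $\Delta\,\partial_r[(r^2+a^2)^2-\Delta a^2\sin^2\theta]$, so it is at most $-c\varepsilon$ with $c>0$. Follow its outgoing null hypersurface back to $S_i$. These hypersurfaces depend smoothly on $\varepsilon$ and foliate one side of the horizon, since the product of $\partial_\varepsilon$ with a generator is constant along that generator. Their shear and expansion are $O(\varepsilon)$. By the Raychaudhuri equation the expansion changes only by $O(\varepsilon^2)$, and remains negative.

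**Lemma 2.** *Fix $T>0$, and compact subsets of the developments of the retained parts of the $S_i$. For large $d$, $M$ contains copies of these sets, on which $g\to g_i$ in $C^2$. It also contains the slab $0\le t\le T$, $|x-x_i-v_it|\ge R_0$ for both $i$, on which $g-\eta-b_1-b_2=O(d^{-3/4})$. The data at $t=T$ satisfy (2) for $j\le12$, with centres $x_i+v_iT$ and a larger $C_*$.*

*Proof.* Join the two Kerr regions along their asymptotic charts. Use the metric $\eta+b_1+b_2$ there, cutting off the field of each hole in a fixed neighbourhood of the other. The Ricci tensor of this metric is $O(d^{-3/4}r_*^{-13/4})$, and each derivative gains $r_*^{-1}$.

In the wave map gauge relative to this metric, its difference from $g$ solves a quasilinear wave system with that source and with data bounded by (2). The geometry is uniformly bounded and the time interval is fixed. The usual energy estimates, applied on fixed compact sets and on the annuli $r_*\sim2^k$ rescaled to unit size, together with Sobolev embedding, give the claims. ∎

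By [2], the region constructed in the proposition from the data at $t=T$ is part of $M$. Its escaping curves also escape in $M$: (E2) concerns only late times, and (E1) follows by going back along $\partial_t$ through the slab.

*Proof of the theorem.* Near $\Sigma_i$ let $\zeta$ be the signed $h_i$-distance from it, positive outside. Fix a small $\varepsilon>0$.

For large $d$, every point outside the two spheres $\zeta=\varepsilon$ is visible. If not, take invisible points $p_d$ along a sequence $d\to\infty$. Passing to a subsequence, there are two cases.

- If $r_*(p_d)\to\infty$, take $T=4H$. From $p_d$ move with speed $1/2$ away from the line through the two centres $x_i+v_iT$. By Lemma 2 this curve is timelike.
- Otherwise $p_d$ converges to a point outside the horizon of one of the Kerr holes. In Kerr a timelike curve joins this point to a point of some slice $t=T$, in the asymptotic chart, at distance $2H$ from the parallel to the axis through the hole. By Lemma 2 a nearby timelike curve starts at $p_d$.

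In both cases the curve ends at distance more than $H$ from the new axis. The proposition makes $p_d$ visible, a contradiction.

Let $\mathcal T_\varepsilon$ be the part of $S$ on or behind the spheres $\zeta=-\varepsilon$. For large $d$ it lies behind two outer trapped spheres. By Lemma 1, $\mathcal T_\varepsilon$ misses $V$ and $I^+(\mathcal T_\varepsilon)$ misses $\overline V$.

From every $p\in\partial V$ there starts a future inextendible null geodesic in $\partial V$, obtained as a limit of inextendible timelike curves in $V$. So $p$ cannot be interior to $\mathcal T_\varepsilon$, and $\partial V\cap S$ lies in the shells $|\zeta|\le\varepsilon$.

As $d\to\infty$, the directions of these geodesics converge uniformly to the outward null normals of the $\Sigma_i$. Indeed, in Kerr any other null geodesic from $\Sigma_i$ immediately enters the chronological future of $\{\zeta\le-\varepsilon'\}$ for some $\varepsilon'>0$. This would persist for large $d$, which is impossible.

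Now let $p'$ lie a fixed short time along the geodesic from $p=(\vartheta,\zeta)\in\partial V\cap S$, where $\vartheta\in\Sigma_i$. Then $I^-(p')\subset V$. The set $I^-(p')\cap S$ is a smooth ball with $p$ on its boundary. Its boundary has uniformly bounded curvature, and its inward normal at $p$ tends to $\partial_\zeta$. Hence for each $\alpha>0$ there is $\zeta_0>0$ such that, for large $d$, $V$ contains the cone

$$\{(\vartheta',\zeta'):\ \alpha\operatorname{dist}(\vartheta,\vartheta')<\zeta'-\zeta<\zeta_0\}.$$

Take $2\varepsilon<\zeta_0$. Any two points of $\partial V$ in the same shell then satisfy $|\zeta-\zeta'|\le\alpha\operatorname{dist}(\vartheta,\vartheta')$. Each normal line crosses the shell from outside $V$ to inside it, so it meets $\partial V$ exactly once. Since $\alpha$ and $\varepsilon$ are arbitrary, the theorem follows. ∎

It remains to prove the proposition. Exterior stability theorems such as [13] do not suffice, because they apply outside a sphere that surrounds both holes. I use the wave gauge method of Lindblad and Rodnianski [14], with Alinhac's weights [15] and Lie derivatives as in [16]. The idea of weighting the vector fields by the separation, while exploiting the symmetries common to two centres, is due to Anderson and Pasqualotto [17].

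The constants are chosen in the following order. First comes a small absolute $\delta$, which fixes $T_0=d^{1/\delta}$ and $\kappa=\delta/14$. Then come, each large, $C_1$, $R\ge C_1^2$, $H$ and finally $d$. Implicit constants never depend on $d$. In the estimates of the background and of the light cones they do not depend on $C_1$, $R$ or $C_*$ either.

*The equation.* Fix $\max|v_i|<\lambda'<\lambda<1$. Multiply the field $b_i$ of each hole by a cutoff function of $r_i/(R+t)$, equal to $0$ below $\lambda'$ and to $1$ above $\lambda$. Keep the names $b_i$ and $g_i=\eta+b_i$. Put $b=b_1+b_2$, $\sigma_i=R+t+r_i$ and $\sigma=\min\sigma_i$. Then

$$|\partial^jb_i|\lesssim\sigma_i^{-1-j},\qquad b_i(\xi,\xi)\ge-C\sigma_i^{-2}|\xi|^2. \tag{3}$$

For a unit vector $n$ let $L=\partial_t+n\cdot\partial$. The coefficient of the Shapiro delay is $c_i(n)=\frac12b_i^0(n-v_i)(L,L)\ge0$. With $y=x-x_i-tn$ and any $\ell\ge R$,

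$$-C\frac{\ell+|y|}{(t+\ell)^2}-C\sigma_i^{-2}\ \le\ \tfrac12b_i(L,L)-\frac{c_i(n)}{t+\ell}\ \le\ C\frac{\ell+|y|}{(t+\ell)^2}, \tag{4}$$

where the upper bound is claimed only for $r_i\ge\ell$. If $t$ exceeds a large multiple of $\ell+|y|$, this follows by expanding $b_i^0(t(n-v_i)+y)$. Otherwise $(t+\ell)^{-1}\lesssim(\ell+|y|)(t+\ell)^{-2}$, and it follows from (3).

Put $\Gamma_\beta(g)=g^{\mu\nu}(\partial_\mu g_{\nu\beta}-\frac12\partial_\beta g_{\mu\nu})$ and $\widetilde\Box=g^{\mu\nu}\partial_\mu\partial_\nu$. The Ricci tensor is

$$\operatorname{Ric}_{\alpha\beta}=-\tfrac12P_{\alpha\beta}(g)+\partial_{(\alpha}\Gamma_{\beta)}(g),\qquad P(g)=\widetilde\Box g-Q(g)(\partial g,\partial g),$$

where $Q$ is a sum of contractions with $g^{-1}$. I solve $P(g)=P(g_1)+P(g_2)$ for $g=\eta+b+w$. Explicitly,

$$\widetilde\Box w=F+O(\sigma^{-3})w+O(\sigma^{-2})\partial w+Q(g)(\partial w,\partial w). \tag{5}$$

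The source is an interaction of the two holes, so

$$|\partial^jF|\lesssim\sigma_1^{-1}\sigma_2^{-1}\sigma^{-2-j}\lesssim d^{-3/4}\sigma^{-13/4-j}.$$

At $t=0$ take $w_{0\alpha}=0$, and determine the remaining data from $h$, $K$ and the gauge condition

$$\Gamma(g)=\Gamma(g_1)+\Gamma(g_2). \tag{6}$$

Cut these data off in $r_i<R$, so that they are defined on $\mathbb R^3$. By (2) and (5), $|\partial^jw|\lesssim d^{-3/4}\sigma^{-5/4-j}$ at $t=0$ for $j\le11$.

The constraints and the Bianchi identity propagate (6) in the usual way. So $g$ is vacuum in any part of the domain of dependence of $\{r_1,r_2>R\}$ that contains its own past and does not meet the cutoffs.

*The region.* Put $\mu_\ell(t)=1-(1+t/\ell)^{-\kappa}$. These functions are bounded, and

$$\frac{\ell}{(t+\ell)^2}\lesssim\mu_\ell',\qquad \frac{R\log^2(2+t/R)}{(t+R)^2}\lesssim\mu_R'.$$

Let $D$ be the distance from the segment $x_1x_2$, and let $n_i=(x-x_i)/r_i$. For $\{i,j\}=\{1,2\}$ define

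$$\Phi_0=D-t+\log^2d-C_1\mu_R,\qquad \Phi_i=r_i-t-R+\Lambda_i,$$

$$\Lambda_i=c_i(n_i)\log(1+t/R)+c_j(n_i)\log(1+t/d)-C_1(\mu_R+\mu_d).$$

Let $U$ be the set where $t\ge0$ and $\Phi_1,\Phi_2>0$, with $\Phi_0>0$ required in addition for $t\le T_0$. At $t=T_0$ the first two conditions already imply $\Phi_0>1$. In $U$ we have $r_i\ge t+R-C\log(1+t/R)\ge\lambda(t+R)$, so the cutoffs are inactive.

The estimates below will give, with $r=|x|$,

$$\begin{aligned}&|w|\le\mu_R' &&\text{for }t\le T_0,\\ &|w|\le t^{-9/10},\quad |w(L,L)|\le\mu_R' &&\text{for }t\ge T_0\text{ and }|n-x/r|\lesssim d/t.\end{aligned} \tag{7}$$

Assume this for the moment. For $t\le T_0$, causal curves have coordinate speed at most $1+C\mu_R'$ by (3). So $\Phi_0$ decreases along them.

Where $0\le\Phi_i\le1$, take $n=n_i$, and apply (4) with $\ell=R$ to $b_i$ and with $\ell=d$ to $b_j$. In both cases $|y|\lesssim\ell+\log(1+t/R)$. Also $|d\Lambda_i|\lesssim(C_1+\log(2+t/R))/(t+R)$. Therefore

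$$\begin{aligned}g^{-1}(d\Phi_i,d\Phi_i)&=2L\Lambda_i-(b+w)(L,L)+O\big((|d\Lambda_i|+|b|+|w|)^2\big)\\&\le-(2C_1-C)(\mu_R'+\mu_d')<0.\end{aligned}$$

Hence $U$ contains its own past in $t\ge0$, and so does its subset where the same functions are at least $1$. The future boundaries of $U$ and of $\{\Phi_0>0\}$ are spacelike. They need no boundary conditions, and their energy fluxes have the favourable sign. By the local existence theorem it is enough to close a continuity argument for (7) and for the norms below.

*Times up to $T_0$.* Here I solve (5) in all of $\{\Phi_0>0\}$, and use no structure of the quadratic terms. Norms $\|\cdot\|$ are $L^2$ norms on the slices of this region. Let $B_k=t\partial_k+x_k\partial_t$ and $\Omega_{jk}=x_j\partial_k-x_k\partial_j$, and let $Z$ range over

$$\Omega_{12},\quad B_1,\quad B_2,\quad d^{-1}\Omega_{13},\quad d^{-1}\Omega_{23},\quad d^{-1}B_3,\quad d^{-1}(t\partial_t+x\cdot\partial).$$

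The first three fix both centres. All seven have coefficients $O(\sigma)$, and together with the translations they have bounded structure constants. Put

$$q=R+(D-t)_+,\qquad |f|_k=\sum_{a+|J|\le k}q^a|\partial^aZ^Jf|,\qquad \mathcal E(t)=\big\|q^{2/3}|\partial w|_{10}\big\|.$$

Since $q\le\sigma$, the bounds on $b$ and $F$ hold in these norms. Also $\mathcal E(0)\lesssim d^{-3/4}$.

For functions that decay at infinity I need two inequalities:

$$\|q^{-1/3}f\|\lesssim\Big(1+\frac{\min(t,\log^2d)}R\Big)\|q^{2/3}\partial f\|, \tag{8}$$

$$q^{s+1/2}|f|\lesssim d^{2/3}(R+t)^{-1}\big\|q^s|f|_2\big\|. \tag{9}$$

For (8), integrate the divergence of $f^2\big(\int q^{-2/3}dD\big)\nabla D$, with the primitive starting at the inner boundary. Use that $D$ is convex and that $D-t\ge-\min(t,\log^2d)$. The constant is independent of $R$.

For (9), apply the embedding $H^2\subset L^\infty$ on a box around the point. We need a box of volume $\gtrsim q(R+t)^2d^{-4/3}$ on which $q$ stays comparable and the rescaled second derivatives are bounded by $|f|_2$. Its intersection with the region must satisfy a uniform cone condition.

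If $q\ge(R+t)d^{-2/3}$, take a cube of side $q/4$. The cone condition holds because the excluded set is convex. Otherwise $t\gtrsim d^{2/3}$ and $D\sim t$. With $\rho$ the distance from the axis, there are three cases.

1. If $\rho\ge td^{-1/3}$ and $q\ge t/d$, rotate a square of side $q/4$ about the axis, using $\Omega_{12}$. The volume is comparable to $\rho q^2$.
2. If $\rho\ge td^{-1/3}$ and $q<t/d$, then $t>Rd$. Use spherical coordinates $(r,\theta,\varphi)$ with sides comparable to $q$, $1/d$ and $1$. The cone condition holds because $\partial_rD\ge1/2$ and $|\partial_\theta D|\lesssim d$.
3. If $\rho<td^{-1/3}$, the point lies beyond an end of the segment. Moving the origin to $x_2$ changes each $Z$ by a bounded translation, so we may assume $D=r$. Take radial side $q/4$ and both angular sides $d^{-2/3}$. For $A=1,2$,
$$d^{-2/3}\Omega_{A3}=\frac{d^{1/3}x_A}{t}\,d^{-1}B_3-\frac{d^{-2/3}x_3}{t}\,B_A,$$
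and these coefficients and their rescaled derivatives are bounded on the box.

This proves (9). Applying it to derivatives of $w$, and integrating from infinity along $\nabla D$, gives

$$|w|_8\lesssim(\log^2d)\,d^{2/3}(R+t)^{-1}\mathcal E. \tag{10}$$

Commute (5) with $\partial^aZ^J$, $a+|J|\le10$, and put $W=|\partial w|_{10}+q^{-1}|w|_{10}$. By the Leibniz rule,

$$q^a|\widetilde\Box\partial^aZ^Jw|\lesssim|F|_{10}+\sigma^{-3}|w|_{10}+q^{-1}\sigma^{-1}|\partial w|_{10}+q^{-1}|w|_7\,W.$$

Use the multiplier $q^{4/3+2a}\partial_t$. For the flat metric the derivative of the weight contributes with the good sign. The remaining errors in the energy identity have relative size $|\partial g|+q^{-1}|g-\eta|$.

Assume $\mathcal E\le d^{-3/4+1/200}$. By (8) and (10), an energy $\widetilde{\mathcal E}$ equivalent to $\mathcal E$ satisfies

$$\widetilde{\mathcal E}'\le\Big(\frac CR+o(1)\Big)\frac{\widetilde{\mathcal E}}{R+t}+C'd^{-3/4}(R+t)^{-13/12}.$$

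Here $C$ is independent of $R$, and $o(1)$ refers to $d\to\infty$. For $R$ large in terms of $\delta$, Gronwall's inequality improves the assumption up to $T_0$. Then (10) gives $|w|\le d^{-1/13}(R+t)^{-1}$, which improves the first part of (7).

*Later times.* For $t\ge T_0$ I work in $U$, where (6) holds. Smallness in $d$ is no longer needed, because $d\le t^\delta$. Drop the factors $d^{-1}$ from the fields $Z$, and redefine

$$q=t^\delta+r-t\ \ge\ t^\delta/2.$$

Let $Y$ denote Lie differentiation along $\partial^aZ^J$. The norms $|\cdot|_k$, $W$ and $\mathcal E$ are now formed with these $Y$ and $q$. The previous step gives $\mathcal E(T_0)\lesssim d^{11}=T_0^{11\delta}$.

Now $\sigma\sim t+r$, and each slice of $U$ is the exterior of a radial graph with angular gradient $O(t^\delta)$. So Sobolev's inequality on boxes of radial side $q/4$ and unit angular size, and Hardy's inequality along radial lines, give

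$$\sigma q^{s+1/2}|f|\lesssim\big\|q^s|f|_2\big\|,\qquad \|q^{s-1}f\|\lesssim\|q^s\partial_rf\|\quad(s>1/2\text{ in the second}).$$

Take the null frame $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$, $E_1,E_2$. Write $\bar\partial$ for derivatives along $L,E_1,E_2$, so that $|\bar\partial f|\lesssim\sigma^{-1}\sum|Zf|$. For a symmetric tensor $f$ put

$$\mathcal Gf=|\bar\partial f|+|\operatorname{div}(f-\tfrac12\eta\operatorname{tr}f)|.$$

This bounds $(\partial f)(L,L)$ and $(\partial f)(L,E_A)$.

Let $|f|_*$ be the norm of the components $f(X,\partial_\beta)$, where $X$ is $L$ or $\Omega_{jk}/r$. These are all the components except $f(\underline L,\underline L)$. Let $|\partial f|_*$ be the norm of the $(\partial_\alpha f)(X,\partial_\beta)$. The quantities $|\partial w|_{*,k}$, $|\bar\partial w|_k$, $|\mathcal Gw|_k$ and $|w_{LL}|_k$ are obtained by applying these definitions to $Yw$ and summing with the weights $q^a$.

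The quadratic terms satisfy

$$\begin{aligned}|Q(\eta)(\partial f,\partial f')|_*&\lesssim\mathcal Gf\,|\partial f'|+|\partial f|\,\mathcal Gf',\\ |Q(\eta)(\partial f,\partial f')|&\lesssim\mathcal Gf\,|\partial f'|+|\partial f|\,\mathcal Gf'+|\partial f|_*|\partial f'|_*.\end{aligned} \tag{11}$$

To see this, give $L,E_A,\underline L$ the weights $-1,0,1$. Contraction with $\eta$ preserves total weight. A component of $\partial f$ which is not bounded by $\mathcal Gf$ has its derivative along $\underline L$ and has weight at least $1$. A product of two such components can therefore occur only in $Q(\underline L,\underline L)$. In that case both have weight exactly $1$, and are $*$-components.

Put $\nu=1/100$ and

$$\mathcal F=\big\|q^{1/6}|\bar\partial w|_{10}\big\|,\qquad \mathcal E_*=\big\|q^{1/6}|\partial w|_{*,10}\big\|.$$

Assume

$$\mathcal E(t)^2+\int_{T_0}^t\mathcal F^2\le t^{2\nu}. \tag{12}$$

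Then $\|q^{2/3}W\|\lesssim t^\nu$, and

$$|\partial w|_8\lesssim t^\nu\sigma^{-1}q^{-7/6},\qquad |w|_8\lesssim t^\nu\sigma^{-1}q^{-1/6},\qquad |\partial w|_{*,8}\lesssim t^{-1}q^{-2/3}\mathcal E_*.$$

For the last bound, note that $\partial_r$ and the rotations preserve the family of fields $X$.

The gauge condition (6) reads

$$\operatorname{div}(w-\tfrac12\eta\operatorname{tr}w)=O(\sigma^{-3})+O(\sigma^{-2})w+O(b+w)\,\partial w.$$

Lie differentiation preserves this form. It follows that

$$|\mathcal Gw|_6\lesssim t^{2\nu}\sigma^{-2}q^{-1/6},\qquad |\mathcal Gw|_{10}\lesssim|\bar\partial w|_{10}+\sigma^{-3}+t^{-1+\nu}W. \tag{13}$$

Integrating the first bound in $r$ gives $|w_{LL}|_6\lesssim t^{-9/8}$. These estimates improve the second part of (7).

Now apply $Y$ to (5). For the quasilinear terms use

$$|f^{\alpha\beta}\partial_\alpha\partial_\beta\phi|\lesssim|f(L,L)||\partial^2\phi|+|f||\bar\partial\partial\phi|,$$

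and for the semilinear ones use (11). The result is $q^a\widetilde\Box Yw=\mathcal B+\mathcal N+\mathcal R$, with the following three parts.

The term $\mathcal B$ is the commutator with $b^{\alpha\beta}\partial_\alpha\partial_\beta$. It does not mix the tensor components of the differentiated $w$, and it carries a factor $\sigma^{-1}q^{-1}$. Hence

$$|\mathcal B|\lesssim t^{-1-\delta}|\partial w|_{10},\qquad |\mathcal B|_*\lesssim t^{-1-\delta}|\partial w|_{*,10}.$$

The term $\mathcal N$ comes from the last product in (11):

$$|\mathcal N|_*=0,\qquad |\mathcal N|\lesssim|\partial w|_{*,6}|\partial w|_{*,10}.$$

Everything else, including the cubic terms, satisfies

$$|\mathcal R|\lesssim\sigma^{-4}+t^{-9/8}W+t^{-1+\nu}q^{-7/6}\big(|\mathcal Gw|_{10}+q^{-1}|w_{LL}|_{10}\big).$$

The remainder is integrable in time. By Hardy's inequality with $s=7/12$, the norm with weight $q^{2/3}$ of its last term is at most $Ct^{-1+\nu}\|q^{7/12}|\mathcal Gw|_{10}\|$. Split at $q=t^{1/2}$ and use (13):

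$$\big\|q^{7/12}|\mathcal Gw|_{10}\big\|\lesssim t^{5/24}\mathcal F+t^{-1/24+\nu}.$$

Since $2\nu<1/24$, (12) and the Cauchy–Schwarz inequality on dyadic time intervals give

$$\int_{T_0}^t\|q^{2/3}\mathcal R\|\lesssim1. \tag{14}$$

For a scalar $\phi$ and $1/6\le s\le11$, the multiplier $q^{2s}\partial_t$ gives an energy $I\sim\|q^s\partial\phi\|$ with

$$(I^2)'+c\|q^{s-1/2}\bar\partial\phi\|^2\le\Big(\frac{C_2\delta}t+Ct^{-1-\delta}\Big)I^2+C\|q^s\widetilde\Box\phi\|\,I. \tag{15}$$

Here $c>0$ and $C_2$ are absolute constants. The second term on the left comes from differentiating $r-t$ in the weight, and the term with $C_2$ from differentiating $t^\delta$. In the null frame the other errors are bounded by $q^{2s}$ times

$$\Big(|\partial b|+\mathcal Gw+|g-\eta||\partial g|+\frac{|b|+|w_{LL}|+|w|^2}q\Big)|\partial\phi|^2+\Big(|\partial w|+\frac{|g-\eta|}q\Big)|\bar\partial\phi||\partial\phi|.$$

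The first bracket is $O(t^{-1-\delta})$. The second is $O(t^{-1+\nu}q^{-1})$, so that term is absorbed by the left side and by $Ct^{-1-\delta}I^2$.

First apply (15) to $\phi=(Yw)(X,\partial_\beta)$, with $s=1/6+a$. The term $\mathcal N$ drops out. Derivatives of $X$ add to the equation terms of size

$$r^{-1}|\bar\partial Yw|+r^{-1}|g-\eta||\partial Yw|+r^{-2}|Yw|.$$

Their weighted norm is $O(t^{-1}\mathcal F+t^{-3/2+\nu})$, which is integrable. They change the energy itself by $O(t^{-1/2+\nu})$. Summing over $Y$ and using (14) and Gronwall's inequality,

$$\mathcal E_*\lesssim t^{(C_2+11)\delta}.$$

Then apply (15) to all components of $Yw$, with $s=2/3+a$. Since $\|q^{2/3}\mathcal N\|\lesssim t^{-1}\mathcal E_*^2$,

$$\mathcal E+\Big(\int_{T_0}^t\mathcal F^2\Big)^{1/2}\lesssim t^{(3C_2+22)\delta}.$$

Choose $\delta$ with $(3C_2+22)\delta<\nu/2$. For large $d$ this improves (12). Thus the vacuum solution exists in all of $U$.

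*The signal.* Let $p$ be at distance $\rho\ge H$ from the axis. Put $\ell_i=|p-x_i|$ and $\bar c=\max_{i,n}c_i(n)$, and let $H_0$ be a large multiple of $R$. I claim that there is a direction $n$ with

$$(p-x_i)\cdot n\ge H_0+\bar c\log_+(d/\ell_j),\qquad\{i,j\}=\{1,2\}. \tag{16}$$

If $|p|\ge2d$, take $n=p/|p|$. Otherwise suppose, by symmetry, that $\ell_1\le\ell_2$. Rotate so that $p=(\rho,0,\xi)$; then $\xi\le d/2\le\ell_2$. Tilt the direction slightly away from the more distant hole:

$$n=(\cos\alpha,0,-\sin\alpha),\qquad \sin\alpha=2\bar c\,d^{-1}\log_+(d/\ell_1).$$

Then $(p-x_1)\cdot n\ge\rho/2-\bar c$ and $(p-x_2)\cdot n\ge\rho/2+\bar c\log_+(d/\ell_1)$. So (16) holds with $H=2H_0+4\bar c$.

Define $\gamma(t)=(t,\,p+z(t)n)$, where

$$z=t-\sum_ic_i(n)\log(1+t/\ell_i)-C_1(\mu_{\ell_1}+\mu_{\ell_2}+\mu_R).$$

Along this curve

$$r_i=(p-x_i)\cdot n+z+\tfrac12r_i|n_i-n|^2,\qquad r_i\ge\ell_i,\qquad r_i\gtrsim t+R.$$

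Replacing $n_i$ by $n$ in $\Lambda_i$ costs at most $C|n_i-n|\log(1+t/R)$. Up to a constant, this is absorbed by $\frac12r_i|n_i-n|^2$. Since $\ell_i\ge R$,

$$\Phi_i\ge(p-x_i)\cdot n-R-5C_1-C-\bar c\log_+(d/\ell_j)\ge1.$$

Moreover $D\ge\min_i(p-x_i)\cdot n+z\ge t-O(\log d)$ for $t\le T_0$. So $\Phi_0\ge1$ there, and $\gamma$ stays in $U$.

For $t\ge T_0$ we have $|n-x/r|\lesssim d/t$ on $\gamma$. The upper bound in (4), with $\ell=\ell_i$, and (7) give

$$g(\dot\gamma,\dot\gamma)\le-(2C_1-C)(\mu_{\ell_1}'+\mu_{\ell_2}'+\mu_R')<0.$$

Thus $\gamma$ is timelike. Following $\partial_t$ backwards from its points proves (E1).

For (E2), take a future inextendible null geodesic in the closure of $I^-(\gamma)$. It stays where the functions $\Phi$ are at least $1$, so $t\to\infty$ along it and $t-r\lesssim\log t$. Write its tangent as $\tau\,\xi$ with $\xi=(1,dx/dt)$, and let $L$ be radial. By (7),

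$$|\xi-L|^2=2(1-dr/dt)+O(t^{-9/10}),\qquad\text{hence}\qquad\int^t|\xi-L|^2\lesssim t^{1/10}.$$

The Christoffel symbol $\Gamma^0_{\alpha\beta}L^\alpha L^\beta$ is bounded by $|\partial b|+\mathcal Gw+|g-\eta||\partial g|$. The geodesic equation therefore gives

$$\Big|\frac{d\log\tau}{dt}\Big|\lesssim t^{-2+2\nu}+t^{-1+\nu}|\xi-L|.$$

This is integrable, again by Cauchy–Schwarz on dyadic intervals. So $\tau$ is bounded and the geodesic is complete. The proposition is proved. ∎

Finally, I show that data satisfying (2) exist for any two holes. This is a variant of known gluing arguments [5, 18], included to obtain the precise estimate.

Measure variations of $h$, variations of $K$ and values of the constraint map in weighted Sobolev spaces of orders $20$, $19$ and $18$. The respective weights are $r_*^{5/4}$, $r_*^{9/4}$ and $r_*^{13/4}$, with one more power for each derivative and with measure $r_*^{-3}dx$.

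Consider first one hole. Extend its data smoothly over the missing ball, ignoring the constraints there. Restrict the linearized constraint operator to conformal variations of $h$ and to variations of $K$ by the conformal Killing operator. It is then an elliptic system, asymptotic to the flat scalar and vector Laplacians. Such a system is Fredholm at a nonintegral decay rate [19]. So the full operator has closed range of finite codimension.

An element of its cokernel solves the adjoint equations. These are of finite type: they reduce to a linear ordinary differential equation along each curve. If the element vanishes in the ball, it therefore vanishes everywhere. Hence the cokernel can be filled by sources supported in the ball. Outside the ball we obtain a bounded right inverse $G_i$.

For two holes take a partition of unity $\chi_1+\chi_2=1$ depending on $r_1/r_2$, with $\chi_i$ supported in $r_i\le2r_j$. Apply to $\sum G_i\chi_if$ the linearization at the superposition $(h_1+h_2-e,\,K_1+K_2)$. The result is $f+O(\|f\|/d)$. Indeed, the $i$-th term is of size $d^{-5/4}\|f\|$ near the other hole, and varies there on the scale $d$. The extra coefficients are $O(r_j^{-1})$, $O(r_j^{-2})$ and $O(r_j^{-3})$, in front of derivatives of $h$ of order two, one and zero, and similarly for $K$. A Neumann series gives a right inverse that is bounded uniformly in $d$.

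The superposition violates (1) by $O(r_*^{-3}/\max r_i)$, which has norm $O(d^{-3/4})$. The contraction principle yields an exact solution at this distance, and Sobolev embedding gives (2).

Several questions remain. The theorem gives no numerical value for the required separation, and it says nothing about a later merger or about the completeness of null infinity. Condition (2) excludes radiation of amplitude $1/d$ spread over the distance $d$, as can be introduced by gluing to an exact Schwarzschild end. So the particular data of [7] are not covered in general, and I have not checked (2) for the Bowen–York data or for the superposed Kerr data described in [1]. With more holes, one of them may lie inside the convex hull of the others. Every signal from its neighbourhood then has other holes in its past for a time comparable to $d$, and the weak field argument would have to be combined with the stability of Kerr.

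**References**

[1] S. Dain, *Initial data for black hole collisions*, arXiv preprint (December 2002).

[2] Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. 14 (1969) 329.

[3] S. Dain, Class. Quantum Grav. 21 (2004) 555.

[4] D. Maxwell, Commun. Math. Phys. 253 (2005) 561.

[5] P. T. Chruściel, J. Corvino and J. Isenberg, *Construction of N-body initial data sets in general relativity*, arXiv:1004.1355.

[6] D. Shen and J. Wan, *Cauchy data for formation of multiple black holes with prescribed ADM parameters*, arXiv:2601.01517.

[7] P. T. Chruściel and R. Mazzeo, *On "many black hole" vacuum space-times*, arXiv:gr-qc/0210103.

[8] D. R. Brill and R. W. Lindquist, Phys. Rev. 131 (1963) 471.

[9] P. Hintz, *Nonlinear stability of subextremal Kerr black holes*, arXiv:2606.28253.

[10] J. Szeftel, *Kerr stability in the full subextremal range*, arXiv:2609.40068.

[11] P. Hintz, *Gluing small black holes along timelike geodesics III*, arXiv:2408.06715.

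[12] R. M. Wald, *General Relativity*, University of Chicago Press (1984), Chapter 9.

[13] S. Klainerman and F. Nicolò, *The Evolution Problem in General Relativity*, Birkhäuser (2003).

[14] H. Lindblad and I. Rodnianski, Ann. of Math. 171 (2010) 1401.

[15] S. Alinhac, Invent. Math. 145 (2001) 597.

[16] H. Lindblad and M. Taylor, Arch. Ration. Mech. Anal. 235 (2020) 517.

[17] J. Anderson and F. Pasqualotto, *Global stability for nonlinear wave equations with multi-localized initial data*, arXiv:1906.02617.

[18] J. Corvino and R. Schoen, J. Differential Geom. 73 (2006) 185.

[19] R. Lockhart and R. McOwen, Ann. Scuola Norm. Sup. Pisa 12 (1985) 409.
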